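\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Constructing MSR codes with subpacketization $2^{k/2}$\\ for $k+1$ helper nodes and any code length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Li, Hu and Ye constructed $(n,k)$ Minimum Storage Regenerating (MSR) codes with $d=k+1$ helper nodes and subpacketization $2^{n/3}$. We remove the dependence on $n$. For every $n\ge k+2$ we give an explicit MSR code with $d=k+1$ and subpacketization $2^{\lfloor k/2\rfloor}$ over a field of size $O(n^2)$, or twice this subpacketization over a field of size $O(n)$. The gain is exponential at every fixed rate below $2/3$. For arbitrary $d$, let $s=d-k+1$ and $t=\lceil (k-1)/s\rceil$. We construct explicit MSR codes of any length with subpacketization $t\binom{ts}{t}$ and linear field size. We also prove that every linear MSR code has subpacketization at least $s^{t/2}$, which improves the bound $\exp(\Omega(k/s))$ of Alrabiah and Guruswami. Hence the logarithm of the optimal subpacketization is $\Theta(t\log s)$ for all $n$, $k$ and $d$. The exact constant remains open.
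\end{abstract}

\section{Introduction}\label{sect:intro}

\IEEEPARstart{T}{he} repair problem for MDS codes goes back to Dimakis et al.~\cite{Dimakis10}. An $(n,k)$ MDS array code has $n$ nodes, any $k$ of which determine the codeword. Each node is a vector in $\F^\ell$, and $\ell$ is the subpacketization. The cut-set bound of \cite{Dimakis10} says that rebuilding one node from $d$ helper nodes requires downloading at least $d\ell/(d-k+1)$ symbols. Throughout the paper $k\ge2$, $k+1\le d\le n-1$, and
\[
r=n-k,\qquad s=d-k+1,\qquad t=\lceil (k-1)/s\rceil .
\]
The code is a Minimum Storage Regenerating (MSR) code if every node can be rebuilt from any $d$ other nodes, each of which sends $\ell/s$ symbols. All our codes and repair maps are linear. The repair maps may depend on the failed node and on the set of helper nodes.

Known constructions are of two kinds. In the first, $\ell$ is exponential in $n$. Building on the systematic-repair codes of \cite{Wang16}, Wang, Li, Hu and Ye \cite{WLHY} achieved $\ell=2^{\lceil n/3\rceil}$ for $d=k+1$. They later extended this to $\ell=s^{\lceil n/(s+1)\rceil}$ for all $d$ \cite{LWHY}. In the second kind, $\ell$ does not depend on $n$. Product-matrix codes \cite{Rashmi11} have $\ell=s$ but need $t=1$, and cascade codes \cite{EM20} cover all parameters with $\ell=s^k$. Duursma and Wang \cite{DW} proposed codes with $\ell=\binom{ts}{t}$, whose existence depends on a determinant being nonzero. They checked this by computer for $\ell\le 10011$. K.~Wang et al.~\cite{KWang26} recently proved it for $t=2,3$, and for $t=4,5$ when $s=2$.

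Our first result concerns $d=k+1$, where $s=2$ and $t=\lfloor k/2\rfloor$.

\begin{theorem}\label{thm:spin}
Let $n\ge k+2$ and let $q>3n$ be an odd prime power. There is an explicit $(n,k)$ MSR code over $\F_{q^2}$ with $d=k+1$ and $\ell=2^{\lfloor k/2\rfloor}$.
\end{theorem}

Viewed over $\F_q$, this is an MSR code with linear field size and $\ell=2^{\lfloor k/2\rfloor+1}$. Theorem~\ref{thm:spin} improves on \cite{WLHY,LWHY} exponentially at every fixed rate below $2/3$. At fixed rates above $2/3$ their codes remain better. Our value of $\ell$ is also roughly the square root of $\binom{2t}{t}$. For $k=11$, for instance, it is $32$, against $252$ in \cite{DW,KWang26}. Unlike in those papers, the symbols sent by a helper node depend on which other nodes are helping.

The second construction covers every $d$ and does not have this dependence.

\begin{theorem}\label{thm:general}
Let $\F_q$ have size $q\ge 2(n+s)$ and characteristic greater than $t$. There is an explicit $(n,k)$ MSR code over $\F_q$ with $d$ helper nodes and $\ell=t\binom{ts}{t}$. The symbols sent by a helper node do not depend on the choice of the other helper nodes.
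\end{theorem}

We thus reach the subpacketization proposed in \cite{DW} up to a factor $t$, for all parameters and with linear field size. For fixed $s$, this is exponentially smaller than $s^{n/(s+1)}$ at every fixed rate below $\frac{s\ln s}{(s+1)(1+\ln s)}$, a threshold that tends to $1$ as $s$ grows.

In the other direction, optimal-access MSR codes satisfy $\ell\ge s^{(k-1)/s}$ \cite{TWB14}; see also \cite{BVK}. For general linear MSR codes the best known bound is $\ell\ge\big(s^2/(s^2-s+1)\big)^{(k-1)/2}$, due to Alrabiah and Guruswami \cite{AG}. This is $\exp(\Theta(k/s))$, and they raised the problem of improving the base of the exponential to $s$. We do so.

\begin{theorem}\label{thm:lower}
Every linear $(n,k)$ MSR code with $d$ helper nodes, over any field, has $\ell\ge s^{t/2}$.
\end{theorem}

This is stronger than the bound in \cite{AG} for every $s\ge2$. Let $\ell^*$ be the smallest subpacketization of a linear MSR code with parameters $n,k,d$. The three theorems give
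\[
s^{t/2}\le \ell^*\le t(es)^t\quad\text{for all } n,k,d,\qquad\qquad 2^{t/2}\le\ell^*\le 2^t\quad\text{for } d=k+1 .
\]
In particular, $\log\ell^*=\Theta(t\log s)$ with absolute implied constants. We do not determine the exact constant. It is conjectured in \cite{AG} that $k\le (s+1)\log_s\ell+O(1)$, which would make the codes of \cite{WLHY,LWHY} essentially optimal for fixed $r$. Theorem~\ref{thm:lower} gives $k\le 2s\log_s\ell+1$, so the conjecture remains open.

The code of Theorem~\ref{thm:spin} has a block Vandermonde parity check matrix, as in \cite{Ye16}, but its blocks come from a Clifford algebra and do not commute. The main difficulty is that eliminating an unavailable node conjugates all the remaining blocks. The elimination step is standard; see \cite{LTS} for its use with partially commuting blocks. In a Clifford algebra the conjugation is a reflection, and the resulting map is the one behind Adler's polygon recutting and the refactorization of quaternionic polynomials \cite{Izosimov}. We choose the blocks so that this map preserves all inner products (Lemma~\ref{lm:invariant}). The choice is suggested by the entries $(x-y)/(x+y)$ of Schur's Pfaffian.

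Finally, we indicate what the other two proofs borrow. The code of Theorem~\ref{thm:general} uses the exterior-power layout of \cite{DW} and, in Lemma~\ref{lm:bij}, the device of \cite{Rashmi11} of pairing each evaluation point with a degree-$s$ polynomial in it. The new step is to evaluate with multiplicity $t$, which lets a degree count replace the determinant of \cite{DW}. The proof of Theorem~\ref{thm:lower} starts from the repair subspaces of \cite{TWB14} and from the spaces of linear maps preserving them, introduced in \cite{AG}. Where \cite{AG} tracks the dimension of these spaces, we track a weighted sum of the dimensions of their restrictions to a chain of subspaces.

\section{New code construction}\label{construction}

In Sections~\ref{construction}--\ref{repair} we take $d=k+1$, an odd prime power $q>3n$, and
\[
\F=\F_{q^2},\qquad t=\lfloor k/2\rfloor,\qquad \ell=2^t,\qquad m=2t+1\in\{k,k+1\}.
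\]
We choose $c\in\F_q$ and nonzero $x_0,\dots,x_{n-1}\in\F_q$ such that the values
\[
\lambda_i=\lambda(x_i),\qquad\text{where }\lambda(x)=x^{m+1}+cx^2,
\]
are distinct. Lemma~\ref{lm:points} below shows that this is possible. Since $\lambda$ is an even function, $x_i\ne\pm x_j$ for $i\ne j$.

On $\F^m$ we use the symmetric bilinear form
\[
\ip{u}{v}=\sum_{j=1}^{m}(-1)^{j-1}u_jv_{m+1-j}+c\,u_1v_1,\qquad Q(v)=\ip{v}{v}.
\]
Its matrix is anti-triangular with entries $\pm1$ on the anti-diagonal, so it is nondegenerate. Put $v(x)=(x,x^2,\dots,x^m)$. A telescoping sum gives the polynomial identity
\begin{equation}\label{eq:gram}
(x+y)\ip{v(x)}{v(y)}=y\lambda(x)+x\lambda(y).
\end{equation}
It follows that
\begin{equation}\label{eq:dist}
Q(v(x))=\lambda(x),\qquad Q(v(x)-v(y))=\frac{x-y}{x+y}\,\big(\lambda(x)-\lambda(y)\big).
\end{equation}

Next we recall the Jordan--Wigner representation of the Clifford algebra. Let
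$N=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ and $Z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$. For $1\le j\le t$, define the $\ell\times\ell$ matrices
\[
a_j=Z^{\otimes(j-1)}\otimes N\otimes I_2^{\otimes(t-j)},\qquad b_j=a_j^T,\qquad \omega=Z^{\otimes t}.
\]
They satisfy $a_j^2=b_j^2=0$ and $a_jb_j+b_ja_j=\omega^2=I$, and every other pair of them anticommutes. Choose $\epsilon\in\F$ with $\epsilon^2=(-1)^t$ and define the linear map
\[
\gamma(v)=\sum_{j=1}^t\Big(v_ja_j+2(-1)^{j-1}v_{m+1-j}\,b_j\Big)+c\,v_1b_1+\epsilon\,v_{t+1}\,\omega .
\]
Expanding the square and then polarizing, we get
\begin{equation}\label{eq:cliff}
\gamma(v)^2=Q(v)I,\qquad \gamma(u)\gamma(v)+\gamma(v)\gamma(u)=2\ip{u}{v}I .
\end{equation}

Set $A_i=\gamma(v(x_i))$. The code consists of all $(C_0,\dots,C_{n-1})$ with $C_i\in\F^\ell$ that satisfy
\begin{equation}\label{eq:pc}
\sum_{i=0}^{n-1}A_i^{\,j}\,C_i=\mathbf 0\qquad\text{for } 0\le j\le r-1 .
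\end{equation}

\begin{lemma}\label{lm:points}
Let $Y$ be a subset of any finite field $\F_q$, and let $e\ge2$. For some $c\in\F_q$, the polynomial $y^e+cy$ takes at least $|Y|-\binom{|Y|}{2}/q$ distinct values on $Y$.
\end{lemma}
\begin{proof}
Two distinct elements of $Y$ have the same image for exactly one value of $c$. So some $c$ gives at most $\binom{|Y|}{2}/q$ colliding pairs. The number of distinct values is at least $|Y|$ minus the number of colliding pairs.
\end{proof}

Take $e=t+1$ and let $Y$ be the set of nonzero squares in $\F_q$. The lemma gives at least $\frac34|Y|=\frac38(q-1)\ge n$ distinct values of $\lambda$, as required. A suitable $c$ is found in polynomial time by trying all $q$ candidates.

\section{A concrete example}\label{example}

Let $n=9$ and $k=5$, the parameters of the example in \cite{WLHY}, where the subpacketization is $8$. Here $t=2$, $m=5$ and $\ell=4$. The field $\F_{23}$ already contains suitable points: take $c=0$ and $x_i=i+1$, whose sixth powers are distinct. With $\epsilon=1$,
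\[
\gamma(v)=\begin{bmatrix}
v_3&v_2&v_1&0\\
-2v_4&-v_3&0&v_1\\
2v_5&0&-v_3&-v_2\\
0&2v_5&2v_4&v_3
\end{bmatrix},\qquad Q(v)=2v_1v_5-2v_2v_4+v_3^2 .
\]

\subsection{MDS property}
Suppose that $C_8$ is erased. Subtracting $A_8$ times each equation in \eqref{eq:pc} from the next one removes $C_8$ and leaves three equations. They again have the form \eqref{eq:pc}, with $C_i$ replaced by $(A_i-A_8)C_i$ and $A_i$ replaced by
\[
(A_i-A_8)A_i(A_i-A_8)^{-1}=\gamma(v_i').
\]
For instance, $v_0'=(1,19,20,6,18)$ and $v_1'=(2,17,13,21,20)$. The vectors have moved, but their inner products have not: $\ip{v_0'}{v_1'}=22=\ip{v(1)}{v(2)}$. So the step can be repeated. After three erased nodes have been removed, one equation remains, and it determines the fourth.

\subsection{Optimal repair bandwidth for single node failure}
To repair $C_0$ from $C_1,\dots,C_6$, form
\[
p(x)=(x-2)(x-3)\cdots(x-7)=x^6-4x^5-4x^4-9x^3-2x^2-x+3 .
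\]
The vector $u=(2,-2,16,-1,12)$ satisfies $Q(v(x)-u)=p(x)-2$. Thus the six helper points lie on a sphere with center $u$, and the failed point does not. Let $\theta\in\F_{23^2}$ satisfy $\theta^2=-2$. Then $A_i-\gamma(u)-\theta I$ has rank $2$ for $1\le i\le 6$ and rank $4$ for $i=0$. Removing $C_7$ and $C_8$ preserves inner products, so the new points also lie on such a sphere. This yields an equation that determines $C_0$ from two symbols of each helper node.

\section{MDS property}\label{MDS}

\begin{definition}
Let $J\subseteq\{0,\dots,n-1\}$. A family $(v_i)_{i\in J}$ of vectors in $\F^m$ is \emph{admissible} if $\ip{v_i}{v_j}=\ip{v(x_i)}{v(x_j)}$ for all $i,j\in J$.
\end{definition}

\begin{lemma}\label{lm:invariant}
Let $(v_i)_{i\in J}$ be admissible and let $e\in J$. For $i\in J\setminus\{e\}$ put
\[
T_i=\gamma(v_i-v_e),\qquad v_i'=\frac{(x_i+x_e)v_i-2x_iv_e}{x_i-x_e}.
\]
Then $T_i$ is invertible, $T_i\gamma(v_i)=\gamma(v_i')T_i$, and $(v_i')_{i\in J\setminus\{e\}}$ is admissible.
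\end{lemma}
\begin{proof}
Let $w=v_i-v_e$. Admissibility and \eqref{eq:dist} give $Q(w)=\frac{x_i-x_e}{x_i+x_e}(\lambda_i-\lambda_e)\neq0$, so $T_i$ is invertible. By \eqref{eq:cliff},
\[
T_i\gamma(v_i)T_i^{-1}=\gamma\Big(\frac{2\ip{v_i}{w}}{Q(w)}\,w-v_i\Big).
\]
Since $2\ip{v_i}{w}=Q(w)+\lambda_i-\lambda_e$, the coefficient of $w$ equals $2x_i/(x_i-x_e)$. The argument of $\gamma$ is therefore $v_i'$.

For $i,j\in J\setminus\{e\}$, possibly equal, we apply \eqref{eq:gram} to the pairs $(i,e)$ and $(j,e)$, and then to $(i,j)$:
\begin{align*}
&(x_i-x_e)(x_j-x_e)\ip{v_i'}{v_j'}\\
&\quad=(x_i+x_e)(x_j+x_e)\ip{v_i}{v_j}-2x_j(x_e\lambda_i+x_i\lambda_e)-2x_i(x_e\lambda_j+x_j\lambda_e)+4x_ix_j\lambda_e\\
&\quad=\big((x_i+x_e)(x_j+x_e)-2x_e(x_i+x_j)\big)\ip{v_i}{v_j}\\
&\quad=(x_i-x_e)(x_j-x_e)\ip{v_i}{v_j}.
\end{align*}
Hence the new family is admissible.
\end{proof}

\begin{lemma}\label{lm:eliminate}
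Let $E$ be a set of at most $r-1$ node indices. There are an admissible family $(\tilde v_i)_{i\notin E}$ and invertible matrices $\tilde T_i$ such that every codeword satisfies
\begin{equation}\label{eq:reduced}
\sum_{i\notin E}\gamma(\tilde v_i)^j\,\tilde T_iC_i=\mathbf 0\qquad\text{for } 0\le j\le r-1-|E| .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|E|$. For $E=\emptyset$ this is \eqref{eq:pc}. To add an index $e$ to $E$, subtract $\gamma(\tilde v_e)$ times equation $j$ of \eqref{eq:reduced} from equation $j+1$. The term containing $C_e$ cancels. Apply Lemma~\ref{lm:invariant} to $(\tilde v_i)$. The coefficient of each remaining $C_i$ is then
\[
T_i\,\gamma(\tilde v_i)^j\,\tilde T_i=\gamma(\tilde v_i')^j\,(T_i\tilde T_i),
\]
where $T_i\tilde T_i$ is invertible and $(\tilde v_i')$ is admissible.
\end{proof}

Now let $\mathcal F$ be a set of $r$ erased nodes and let $f\in\mathcal F$. Lemma~\ref{lm:eliminate} with $E=\mathcal F\setminus\{f\}$ expresses $C_f$ in terms of the $k$ surviving nodes. So any $k$ nodes determine the codeword. Since \eqref{eq:pc} consists of $r\ell$ scalar equations, the code has dimension exactly $k\ell$, and it is MDS.

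\section{Optimal repair bandwidth for single node failure}\label{repair}

\begin{lemma}\label{lm:rank}
Let $w\in\F^m$ and $\theta\in\F$. The matrix $\gamma(w)-\theta I$ is invertible if $Q(w)\ne\theta^2$, and it has rank at most $\ell/2$ if $Q(w)=\theta^2$.
\end{lemma}
\begin{proof}
We have $(\gamma(w)-\theta I)(\gamma(w)+\theta I)=(Q(w)-\theta^2)I$, which proves the first claim. If $Q(w)=\theta^2$, the product is zero, so it suffices to show that the two factors have equal rank. This is clear for $\theta=0$. Otherwise $w^\perp$ is nondegenerate of dimension $m-1\ge2$, so it contains a vector $w'$ with $Q(w')\neq0$. The matrix $\gamma(w')$ is invertible and anticommutes with $\gamma(w)$. It therefore conjugates $\gamma(w)-\theta I$ to $-(\gamma(w)+\theta I)$.
\end{proof}

Let $f$ be the failed node and let $D$ be a set of $k+1$ helper nodes. The polynomial
\[
p(x)=x^{m-k}\prod_{i\in D}(x-x_i)
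\]
is monic of degree $m+1$. It vanishes at $x_i$ for $i\in D$, but not at $x_f$. The polynomial $\lambda(x)-p(x)+p(0)$ has degree at most $m$ and no constant term. By nondegeneracy, it equals $2\ip{v(x)}{u}$ for some $u\in\F_q^m$. Choose $\theta\in\F_{q^2}$ with $\theta^2=Q(u)-p(0)$, which is possible because the right-hand side lies in $\F_q$. Then
\begin{equation}\label{eq:sphere}
Q(v(x)-u)=\lambda(x)-2\ip{v(x)}{u}+Q(u)=p(x)+\theta^2 .
\end{equation}

Apply Lemma~\ref{lm:eliminate} to the set $E$ of the $r-2$ nodes outside $D\cup\{f\}$. The $x_i$ are distinct and nonzero, and $|D|\ge m$, so the vectors $v(x_i)$ with $i\in D$ span $\F^m$. Write $u=\sum_{i\in D}\alpha_iv(x_i)$ and put $\tilde u=\sum_{i\in D}\alpha_i\tilde v_i$. Admissibility and \eqref{eq:sphere} give
\[
Q(\tilde v_i-\tilde u)=p(x_i)+\theta^2\qquad\text{for } i\in D\cup\{f\}.
\]
Subtracting $\gamma(\tilde u)+\theta I$ times equation $j=0$ of \eqref{eq:reduced} from equation $j=1$, we obtain
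\[
B_fC_f+\sum_{i\in D}B_iC_i=\mathbf 0,\qquad\text{where } B_i=\big(\gamma(\tilde v_i-\tilde u)-\theta I\big)\tilde T_i .
\]
By Lemma~\ref{lm:rank}, $B_f$ is invertible and $B_i$ has rank at most $\ell/2$ for $i\in D$. Helper node $i$ sends the coordinates of $B_iC_i$ in a basis of the column space of $B_i$. This takes at most $\ell/2$ symbols from each helper node and determines $C_f$. Theorem~\ref{thm:spin} is proved.

\section{Code construction for any number of helper nodes}\label{general}

We now prove Theorem~\ref{thm:general}, with $\F=\F_q$. First suppose that $k=ts+1$, so that $d=(t+1)s$. Lemma~\ref{lm:points} with $Y=\F_q$ gives a polynomial $\varphi(x)=x^s+cx$ that takes more than $q/2$ values. Choose $x_0,\dots,x_{n-1}$ with distinct values $\varphi(x_i)$. The polynomials
\[
\mu_i(z)=(z-\varphi(x_i))^t
\]
are then pairwise coprime.

Let $W$ be the space of polynomials in $x$ of degree less than $k$, and let $W_i$ be the subspace of those that vanish at $x_i$. Let $\iota_i$ be contraction of the exterior algebra of $W$ with evaluation at $x_i$. That is, $\iota_ig=g(x_i)$ for $g\in W$, and
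\begin{equation}\label{eq:leibniz}
\iota_i(\alpha\wedge\beta)=\iota_i\alpha\wedge\beta+(-1)^{a}\,\alpha\wedge\iota_i\beta\qquad\text{for }\alpha\in\Lambda^aW .
\end{equation}
Contractions anticommute, and $\iota_i$ maps $\Lambda^aW$ into $\Lambda^{a-1}W_i$. We apply them coefficientwise to polynomials in $z$.

A message is a polynomial $P(z)$ of degree less than $t(t+1)$ with coefficients in $\Lambda^{t+1}W$. Node $i$ stores
\[
C_i=\iota_iP \bmod \mu_i\ \in\ \Lambda^tW_i\otimes\F[z]/(\mu_i).
\]
Thus $\ell=t\binom{k-1}{t}=t\binom{ts}{t}$, and the message has $t(t+1)\binom{k}{t+1}=k\ell$ symbols.

\subsection{MDS property}
Fix $k$ nodes. Their evaluation functionals form a basis of the dual of $W$. So $P$ is determined by the scalar polynomials $\iota_{i_0}\cdots\iota_{i_t}P$, where $\{i_0,\dots,i_t\}$ runs over the $(t+1)$-subsets of these nodes. For each $a$, node $i_a$ gives this polynomial modulo $\mu_{i_a}$. Its degree is less than $t(t+1)$, so the Chinese remainder theorem recovers it.

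\subsection{Optimal repair bandwidth for single node failure}
To repair node $f$, helper node $i$ sends $\iota_fC_i$. This lies in $\Lambda^{t-1}(W_i\cap W_f)\otimes\F[z]/(\mu_i)$, a space of dimension $t\binom{k-2}{t-1}=\ell/s$. Let $R=\iota_fP$, which has coefficients in $\Lambda^tW_f$. Then $\iota_fC_i=-\iota_iR\bmod\mu_i$ and $C_f=R\bmod\mu_f$. It suffices to show that the downloads from any set $D$ of $d$ helper nodes determine $R$.

\begin{lemma}\label{lm:bij}
The map $\pi\mapsto(\iota_i\pi\bmod\mu_i)_{i\in D}$ is a bijection from the polynomials $\pi(z)$ of degree at most $t$ with coefficients in $W_f$ onto $\bigoplus_{i\in D}\F[z]/(\mu_i)$.
\end{lemma}
\begin{proof}
Both spaces have dimension $(t+1)ts$, so we only check injectivity. Let $\pi$ be in the kernel, and write $\pi=(x-x_f)\sum_{j=0}^tg_j(x)z^j$ with $\deg g_j<ts$. For $i\in D$, comparing coefficients of $z^t$ gives
\[
\sum_{j=0}^t g_j(x_i)z^j=g_t(x_i)\,(z-\varphi(x_i))^t .
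\]
Hence, for $1\le j\le t$, the polynomial $\binom tj g_{j-1}+\binom t{j-1}\varphi\,g_j$ vanishes at $d$ points. Its degree is less than $ts+s=d$, so it is zero. The binomial coefficients are nonzero in $\F$, and therefore $g_j=\binom tj(-\varphi)^{t-j}g_t$ for all $j$. In particular $g_0=(-\varphi)^tg_t$. Since $\deg g_0<ts=\deg\varphi^t$, we get $g_t=0$, and so $\pi=0$.
\end{proof}

\begin{lemma}\label{lm:wedge}
Let $R(z)$ have degree less than $t(t+1)$ and coefficients in $\Lambda^tW_f$. If $\iota_iR\equiv0\pmod{\mu_i}$ for all $i\in D$, then $R=0$.
\end{lemma}
\begin{proof}
Fix a basis $e_1,\dots,e_{ts}$ of $W_f$. By Lemma~\ref{lm:bij}, there are polynomials
\[
\pi_j(z)=e_jz^{t+1}+(\text{terms of lower degree in } z),\qquad 1\le j\le ts,
\]
with coefficients in $W_f$, such that $\iota_i\pi_j\equiv0\pmod{\mu_i}$ for all $i\in D$.

Suppose that $R\neq0$, with leading coefficient $R_0$. Choose a set $J$ of $ts-t$ indices such that $R_0\wedge\bigwedge_{j\in J}e_j\ne0$. Then
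\[
R\wedge\bigwedge_{j\in J}\pi_j=h(z)\;e_1\wedge\dots\wedge e_{ts},
\]
where $h$ is a nonzero scalar polynomial with
\[
\deg h<t(t+1)+(t+1)(ts-t)=dt .
\]
Let $i\in D$. By \eqref{eq:leibniz}, $\iota_i$ sends the left-hand side to zero modulo $\mu_i$. Also $\iota_i(e_1\wedge\dots\wedge e_{ts})\neq0$, because $\iota_i$ does not vanish on $x-x_f\in W_f$. Hence $\mu_i$ divides $h$. So $h$ is divisible by $\prod_{i\in D}\mu_i$, which has degree $dt$. This is a contradiction.
\end{proof}

By linearity, Lemma~\ref{lm:wedge} shows that the downloads determine $R$. This proves Theorem~\ref{thm:general} for $k=ts+1$.

For general $k$ we use the usual shortening \cite{Rashmi11}. Let $\delta=ts+1-k$, so that $0\le\delta<s$. Construct the $(n+\delta,k+\delta)$ code with $d+\delta$ helper nodes, which is possible since $q/2\ge n+s$. Keep the codewords in which $\delta$ fixed nodes are zero, and delete those nodes. The deleted nodes can be added at no cost to any $k$ nodes used for decoding and to any $d$ helper nodes. The result is an $(n,k)$ MSR code with $d$ helper nodes and the same $\ell$.

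\section{Lower bound on the subpacketization}\label{lower}

We prove Theorem~\ref{thm:lower}. Let $\F$ be any field and let $V=\F^\ell$. The first lemma is known \cite{TWB14,AG}, and we include the proof for completeness.

\begin{lemma}\label{lm:family}
A linear MSR code yields subspaces $H_1,\dots,H_{k-1}$ of $V$ of dimension $\ell/s$ and invertible maps $\Phi_{i,g}$ on $V$, for $1\le i\le k-1$ and $0\le g\le s-1$, such that
\[
V=\bigoplus_{g=0}^{s-1}\Phi_{i,g}H_i\qquad\text{and}\qquad \Phi_{i,g}H_j=H_j\quad\text{for } j\ne i .
\]
\end{lemma}
\begin{proof}
Keep only the first $d+1=k+s$ nodes, and write $C_{k+g}=\sum_{j=0}^{k-1}G_{g,j}C_j$. The matrices $G_{g,j}$ are invertible by the MDS property. After changing bases in the nodes, we may assume $G_{g,0}=G_{0,j}=I$ for all $g$ and $j$.

Consider the repair of node $i$, where $1\le i\le k-1$. Let node $k+g$ send $S_gC_{k+g}$, and let $M_j$ be the $\ell\times\ell$ matrix obtained by stacking the blocks $S_gG_{g,j}$. The repair equation has the form
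\[
C_i=K\sum_{j=0}^{k-1}M_jC_j+\sum_{j\le k-1,\ j\neq i}K_jC_j ,
\]
where each $K_j$ has rank at most $\ell/s$. Comparing coefficients shows that $K$ and $M_i$ are invertible, and that $M_j$ has rank at most $\ell/s$ for $j\neq i$. So each $S_g$ has rank $\ell/s$, and for each $j\ne i$ the $s$ blocks of $M_j$ have the same row space.

Taking $j=0$, all the $S_g$ have the same row space, which we call $H_i$. For the other $j\neq i$ we get $H_iG_{g,j}=H_i$. The invertibility of $M_i$ gives $V=\bigoplus_gH_iG_{g,i}$. Let $\Phi_{i,g}$ be right multiplication by $G_{g,i}$.
\end{proof}

For $0\le i\le k-1$, let $L_i$ be the space of linear maps $\psi:V\to V$ with $\psi H_j\subseteq H_j$ for all $1\le j\le i$. For a subspace $U\subseteq V$, define
\[
\rho_i(U)=\dim\{\psi|_U:\psi\in L_i\}.
\]
Then $\rho_0(V)=\ell^2$. Since $L_i$ contains the identity, $\rho_i(U)\ge1$ whenever $U\neq0$.

\begin{lemma}\label{lm:step}
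For $1\le i\le k-1$ and all subspaces $U,U'\subseteq V$,
\begin{align}
\rho_i(U+U')&\le\rho_i(U)+\rho_i(U')-\rho_i(U\cap U'),\label{eq:submod}\\
\rho_i(U)&\le\rho_{i-1}(U)-(s-1)\,\rho_i(H_i\cap U).\label{eq:drop}
\end{align}
\end{lemma}
\begin{proof}
Let $\mathcal N(U)$ be the space of maps in $L_i$ that vanish on $U$, so that $\rho_i(U)=\dim L_i-\dim\mathcal N(U)$. Inequality \eqref{eq:submod} follows from $\mathcal N(U+U')=\mathcal N(U)\cap\mathcal N(U')$ and $\mathcal N(U\cap U')\supseteq\mathcal N(U)+\mathcal N(U')$.

For \eqref{eq:drop}, put $U_0=H_i\cap U$. Each space $\Phi_{i,g}L_i$ is contained in $L_{i-1}$. Its restriction to $U_0$ has dimension $\rho_i(U_0)$ and consists of maps into $\Phi_{i,g}H_i$. These $s$ target spaces are independent, so
\[
\rho_{i-1}(U_0)\ge s\,\rho_i(U_0).
\]
Next, $\rho_i(U)-\rho_i(U_0)$ is the dimension of $\{\psi|_U:\psi\in L_i,\ \psi|_{U_0}=0\}$. This space can only grow when $L_i$ is replaced by $L_{i-1}$, so
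\[
\rho_{i-1}(U)-\rho_{i-1}(U_0)\ge\rho_i(U)-\rho_i(U_0).
\]
Adding the two inequalities gives \eqref{eq:drop}.
\end{proof}

We now define subspaces $U_{i,j}$ for $0\le i\le k-1$ and $j\in\mathbb Z$. Let $U_{0,j}=V$ for $j\le0$ and $U_{0,j}=0$ for $j\ge1$, and set
\[
U_{i,j}=U_{i-1,j}+(H_i\cap U_{i-1,j-1}).
\]
By induction on $i$, the spaces $U_{i,j}$ decrease as $j$ grows, equal $V$ for $j\le0$, and vanish for $j>i$. In particular, the two summands above intersect in $H_i\cap U_{i-1,j}$.

\begin{lemma}\label{lm:nonzero}
$U_{k-1,t}\ne0$.
\end{lemma}
\begin{proof}
We have
\[
\dim U_{i,j}-\dim U_{i-1,j}=\dim(H_i\cap U_{i-1,j-1})-\dim(H_i\cap U_{i-1,j}).
\]
Summed over $j\ge1$, the right-hand side telescopes to $\dim H_i=\ell/s$. Hence
\[
\sum_{j\ge1}\dim U_{k-1,j}=(k-1)\ell/s>(t-1)\ell .
\]
The terms decrease and are at most $\ell$, so the first $t$ of them are nonzero.
\end{proof}

\begin{lemma}\label{lm:potential}
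The sum $\Gamma_i=\sum_{j\in\mathbb Z}s^j\rho_i(U_{i,j})$ satisfies $\Gamma_i\le\Gamma_{i-1}$ for $1\le i\le k-1$.
\end{lemma}
\begin{proof}
Put $\beta_j=\rho_i(H_i\cap U_{i-1,j})$. By \eqref{eq:submod} and then \eqref{eq:drop},
\[
\rho_i(U_{i,j})\le\rho_i(U_{i-1,j})+\beta_{j-1}-\beta_j\le\rho_{i-1}(U_{i-1,j})+\beta_{j-1}-s\beta_j .
\]
Multiply by $s^j$ and sum over $j$. All the series converge, because the dimensions are bounded and vanish for large $j$. The last two terms cancel, since $\sum_js^j\beta_{j-1}=\sum_js^{j+1}\beta_j$.
\end{proof}

By Lemma~\ref{lm:nonzero}, $\rho_{k-1}(U_{k-1,j})\ge1$ for all $j\le t$. Lemma~\ref{lm:potential} now gives
\[
\sum_{j\le t}s^j\ \le\ \Gamma_{k-1}\ \le\ \Gamma_0\ =\ \ell^2\sum_{j\le0}s^j .
\]
Therefore $s^t\le\ell^2$, which proves Theorem~\ref{thm:lower}.

\begin{thebibliography}{99}

\bibitem{Dimakis10} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

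\bibitem{Wang16} Z.~Wang, I.~Tamo, and J.~Bruck, ``Explicit minimum storage regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~8, 2016.

\bibitem{WLHY} N.~Wang, G.~Li, S.~Hu, and M.~Ye, ``Constructing MSR codes with subpacketization $2^{n/3}$ for $k+1$ helper nodes,'' arXiv:2208.04159, 2022.

\bibitem{LWHY} G.~Li, N.~Wang, S.~Hu, and M.~Ye, ``MSR codes with linear field size and smallest sub-packetization for any number of helper nodes,'' arXiv:2303.10467, 2023.

\bibitem{Rashmi11} K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{EM20} M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020.

\bibitem{DW} I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998, 2020.

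\bibitem{KWang26} K.~Wang, W.~Ma, Z.~Li, Y.~Zhang, X.~Li, and G.~Luo, ``MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation,'' arXiv:2611.37207, 2026.

\bibitem{TWB14} I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{BVK} S.~B. Balaji, M.~Vajha, and P.~V. Kumar, ``On lower bounds on sub-packetization level of MSR codes and on the structure of optimal-access MSR codes achieving the bound,'' arXiv:1710.05876, 2017.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of minimum storage regenerating codes,'' arXiv:1901.05112, 2019.

\bibitem{Ye16} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{LTS} J.~Li, X.~Tang, and L.~Song, ``New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees,'' arXiv:2610.15329, 2026.

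\bibitem{Izosimov} A.~Izosimov, ``Polygon recutting as a cluster integrable system,'' arXiv:2201.12503, 2022.

\end{thebibliography}

\end{document}
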